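\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator*{\res}{res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rmi}{\mathrm i}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmd}{\mathrm d}
\newcommand{\bL}{\mathbf L}
\newcommand{\cI}{\mathcal I}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\sE}{\mathscr E}
\newcommand{\sH}{\mathscr H}
\newcommand{\sS}{\mathscr S}
\newcommand{\sV}{\mathscr V}
\newcommand{\sW}{\mathscr W}
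\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}

\title{A short proof of the characterization of spectral data for Sturm--Liouville operators with matrix-valued potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mykytyuk and Trush characterized the eigenvalues and norming constants of Sturm--Liouville operators on $[0,1]$ with Hermitian matrix potentials of class $W_2^{-1}$. We give a short self-contained proof of their theorem, including uniqueness and reconstruction, based on the Fredholm index and the triangular factorization of one system of vector exponentials.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the solution, due to Mykytyuk and Trush~\cite{MT}, of the inverse spectral problem for matrix Sturm--Liouville operators with distributional potentials. Beyond elementary analysis, we use only the three textbook facts stated in the appendix. We begin with the existing proofs and then recall the problem.

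\subsection{Known results}

The scalar theory goes back to Gelfand and Levitan, Marchenko, and Krein; see~\cite{Mar}. Hryniv and Mykytyuk~\cite{HM} extended it to potentials in $W_2^{-1}$. Krein's accelerants and the differential system attached to them~\cite{Kr} are surveyed in~\cite{De}; for the matrix case see~\cite{AGKLS}. Spectral data of matrix Sturm--Liouville operators were characterized by Chelkak and Korotyaev~\cite{CK} and Bondarenko~\cite{B0} for square integrable potentials, and in~\cite{MT} for potentials in $W_2^{-1}$.

The proof in~\cite{MT} takes from other papers the transformation operators, their continuous dependence on the potential, and the asymptotics of zeros of certain determinants. Norming constants are estimated by contour integration. The differential equation is recovered for smooth accelerants and then by approximation, and the spectrum of the recovered operator is identified through a series of lemmas on projectors. Mykytyuk and Puyda~\cite{MP} carried this scheme over to Dirac operators. Puyda~\cite{Pu} treated Dirac operators with summable potentials, using in addition a vector version of the Kadec theorem. A different proof, for general separated boundary conditions, was found by Bondarenko~\cite{B1,B2}. It uses the method of spectral mappings, with a main equation in a specially constructed Banach space, and again needs smooth approximation.

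\subsection{Setting of the problem}

We keep the notation of~\cite{MT}. Thus $M_r$ is the algebra of complex $r\times r$ matrices with unit $I$. The spaces $L_2$ and $W_2^1$ consist of $\mathbb C^r$-valued functions on $(0,1)$, and $W_{2,0}^1:=\{f\in W_2^1\mid f(0)=f(1)=0\}$. Further, $\bL_p:=L_p((0,1),M_r)$, and $\Re\bL_2$ is the set of Hermitian functions in $\bL_2$. The identity operator in $L_2$ is $\cI$.

For $\tau\in\Re\bL_2$, put $q=b(\tau):=\tau'+\tau^2$, and let $\Re\mathfrak M$ be the set of all distributions $q$ so obtained. With $D=\rmd/\rmd x$, the two operators of interest are
\begin{align*}
 S_\tau f&:=-(D-\tau)(D+\tau)f, && f\in W_2^1,\quad f'+\tau f\in W_{2,0}^1,\\
 T_qf&:=-(D+\tau)(D-\tau)f=-f''+qf, && f\in W_{2,0}^1,\quad f'-\tau f\in W_2^1.
\end{align*}
Let $y=\varphi(\cdot,\lambda,\tau)$, $z=\psi(\cdot,\lambda,\tau)$ be the matrix solution of
\begin{equation}\label{dirac}
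 y'=\tau y+\lambda z,\qquad z'=-\tau z-\lambda y
\end{equation}
with $y(0)=0$ and $z(0)=I$. The argument $\tau$ is dropped when it is fixed. As entire functions of $\lambda$, $\varphi$ is odd and $\psi$ is even. Eigenfunctions of $S_\tau$ have the form $\psi(\cdot,\lambda)c$, so $\lambda^2$ is an eigenvalue of $S_\tau$ exactly when $\det\varphi(1,\lambda)=0$. The same equation with $\lambda\ne0$ gives the eigenvalues of $T_q$. Let $0=\lambda_0(\tau)<\lambda_1(\tau)<\dots$ be its nonnegative roots. The Weyl--Titchmarsh function and the norming constants are
\begin{gather*}
 m_\tau(\lambda):=-\varphi(1,\lambda,\tau)^{-1}\psi(1,\lambda,-\tau),\\
 \alpha_0(\tau):=-\tfrac12\res_{\lambda=0}m_\tau(\lambda),\qquad
 \alpha_j(\tau):=-\res_{\lambda=\lambda_j(\tau)}m_\tau(\lambda),\quad j\in\mathbb N.
\end{gather*}
The \emph{spectral data} of $S_\tau$ and $T_q$ are $\fa_\tau:=((\lambda_j(\tau),\alpha_j(\tau)))_{j\in\mathbb Z_+}$ and $\fb_q:=((\lambda_j(\tau),\alpha_j(\tau)))_{j\in\mathbb N}$. We check in Subsection~\ref{ss.uniq} that the second sequence is determined by $q$. The problem is to describe
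\[
 \mathfrak A:=\{\fa_\tau\mid\tau\in\Re\bL_2\},\qquad \mathfrak B:=\{\fb_q\mid q\in\Re\mathfrak M\},
\]
and to recover $\tau$ and $q$.

\subsection{Main results}

Throughout, $\fa=((\lambda_j,\alpha_j))_{j\in\mathbb Z_+}$ and $\fb=((\lambda_j,\alpha_j))_{j\in\mathbb N}$ denote sequences with $0\le\lambda_0<\lambda_1<\dots$ and nonzero matrices $\alpha_j=\alpha_j^*\ge0$. Set $\Delta_0:=\{0\}$, $\Delta_1:=(0,\frac{3\pi}2]$, and $\Delta_n:=(\pi n-\frac\pi2,\pi n+\frac\pi2]$ for $n\ge2$. Consider the following conditions.
\begin{itemize}
\item[$(A_1)$] The number of the $\lambda_j$ in $\Delta_n$ is bounded uniformly in $n$, and
\[
 \sum_{n=1}^\infty\sum_{\lambda_j\in\Delta_n}|\lambda_j-\pi n|^2<\infty,\qquad
 \sum_{n=1}^\infty\Bigl\|I-\sum_{\lambda_j\in\Delta_n}\alpha_j\Bigr\|^2<\infty.
\]
\item[$(A_2)$] $\sum_{n=1}^N\sum_{\lambda_j\in\Delta_n}\rank\alpha_j=Nr$ for all sufficiently large $N$.
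\item[$(A_3)$] The functions $d\cos\lambda_jx$, $j\in\mathbb Z_+$, $d\in\Ran\alpha_j$, have dense span in $L_2$.
\item[$(A_4)$] The functions $d\sin\lambda_jx$, $j\in\mathbb N$, $d\in\Ran\alpha_j$, have dense span in $L_2$.
\end{itemize}
All the statements of this subsection are due to Mykytyuk and Trush~\cite{MT}. The first two form their main result.

\begin{theorem}\label{th.A}
A sequence $\fa$ lies in $\mathfrak A$ if and only if it satisfies $(A_1)$, $(A_2)$, and $(A_3)$.
\end{theorem}

\begin{theorem}\label{th.B}
A sequence $\fb$ lies in $\mathfrak B$ if and only if it satisfies $(A_1)$, $(A_2)$, and $(A_4)$.
\end{theorem}

\begin{proposition}\label{pr.AB}
Let $\fb$ be $\fa$ without its first term. Then $\fa\in\mathfrak A$ if and only if $\fb\in\mathfrak B$, $\lambda_0=0$, and $\alpha_0>0$.
\end{proposition}

\begin{theorem}\label{th.uniq}
The data $\fa_\tau$ determine $\tau\in\Re\bL_2$, and the data $\fb_q$ determine $q\in\Re\mathfrak M$.
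\end{theorem}

Reconstruction follows the route $\fa\to H\to R\to\tau$, where
\begin{gather}
 H(x):=\lim_{N\to\infty}\Bigl(\,\sum_{\lambda_j\le\pi(N+1/2)}2\alpha_j\cos2\lambda_jx-\sum_{|n|\le N}\rme^{2\pi\rmi nx}I\Bigr),\qquad |x|<1,\label{H}\\
 R(x,t)+H(x-t)+\int_0^xR(x,s)H(s-t)\,\rmd s=0,\qquad 0<t<x\le1,\label{krein}\\
 \tau(x):=H(x)+\int_0^xR(x,t)H(t)\,\rmd t.\label{tau}
\end{gather}

\begin{theorem}\label{th.rec}
If $\fa\in\mathfrak A$, then the limit~\eqref{H} exists in $L_2((-1,1),M_r)$, the Krein equation~\eqref{krein} has exactly one square integrable solution $R(x,\cdot)$ for each $x$, and~\eqref{tau} gives the function $\tau$ with $\fa_\tau=\fa$. If $\fb\in\mathfrak B$, the same steps applied to $\fb$ preceded by $(0,I)$ give $\tau$ such that $\fb=\fb_q$ for $q=b(\tau)$.
\end{theorem}

Our proof runs as follows. We split the norming constants into rank-one terms $c_kc_k^*$ placed at the points $\omega_k=\pm\lambda_j$, and form the operator $\sE\colon(a_k)\mapsto\sum_ka_k\rme^{2\rmi\omega_kx}c_k$ from $\ell_2$ to $L_2$. Conditions $(A_1)$--$(A_3)$ make $\sE$ invertible, and the Krein equation produces a triangular operator $\sV$ such that $\sV\sE$ is unitary. The columns of $\sV\sE$ are the eigenfunctions of a first order self-adjoint operator $\sA$, which takes the place of both $S_\tau$ and $T_q$. This removes the three laborious parts of the earlier proofs.
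\begin{enumerate}
\item Necessity of $(A_1)$ and $(A_2)$ comes from orthogonality of the eigenfunctions and stability of the index. There is no counting of zeros and no contour integration.
\item The differential equation follows from the factorization by a one-line operator identity, valid for square integrable $H$. No smooth approximation is made, so no continuity theorems are needed.
\item The boundary condition at $x=1$ follows from the Krein equation at $x=1$ and injectivity of $\sE$. This replaces the analysis of projectors.
\end{enumerate}

Several ingredients are borrowed. The system~\eqref{sys} is Krein's~\cite{Kr}, and the link between~\eqref{krein} and factorization is from~\cite{GK}. The Volterra equation in Lemma~\ref{le.V} and the expansion in Lemma~\ref{le.H} appear in~\cite{MT,MP}. In the scalar case, \cite{HM} obtains quadratic closeness of eigenfunctions from the Hilbert--Schmidt property, and their orthogonality from factorization. Rank-one splittings and the resulting Riesz bases are used in~\cite{Pu}; see also~\cite{B1}. Lemma~\ref{le.ind} is a variant of Bari's argument on quadratically close systems. Evaluating the main integral equation at the right endpoint is also a known device in the scalar theory, cf.~\cite[Ch.~3]{Mar}.

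\subsection{The structure of the paper}

Section~\ref{s.direct} proves necessity in Theorems~\ref{th.A} and~\ref{th.B}. Section~\ref{s.krein} passes from an accelerant to a potential and from spectral data to $H$. Section~\ref{s.inverse} proves sufficiency and the remaining statements. The appendix contains the standard facts we use and a lemma on the index. The further results of~\cite{MT} on accelerants as such, in particular on non-Hermitian ones, are not needed and are not discussed.

\section{The direct spectral problem}\label{s.direct}

Operators in $L_2$ are applied to matrix functions column by column. For vector or matrix functions we write $\langle f,g\rangle:=\int_0^1f^*g\,\rmd x$, and we put $e_\lambda(x):=\rme^{2\rmi\lambda x}I$.

\subsection{Splittings of the spectral data}

\begin{definition}
A \emph{splitting} of $\fa$ is a family $(\omega_k,c_k)_{k\in K}$ in $\mathbb R\times\mathbb C^r$ such that
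\[
 \sum_{k\in K}c_kc_k^*\,\delta_{\omega_k}=\sum_{j=0}^\infty\alpha_j(\delta_{\lambda_j}+\delta_{-\lambda_j})
\]
and the vectors $c_k$ with a common value of $\omega_k$ are linearly independent.
\end{definition}

Every $\fa$ has a splitting (diagonalize the $\alpha_j$) and is determined by it. The $c_k$ with $\omega_k=\lambda_j$ form a basis of $\Ran\alpha_j$, as do those with $\omega_k=-\lambda_j$. Put $\Delta_{-n}:=-\Delta_n$. For $n\in\mathbb Z$, let $K_n:=\{k\mid\omega_k\in\Delta_n\}$, let $r_n$ be the cardinality of $K_n$, and let $C_n$ be the $r\times r_n$ matrix with columns $c_k$, $k\in K_n$. Then
\begin{equation}\label{blocks}
 r_{\pm n}=\sum_{\lambda_j\in\Delta_n}\rank\alpha_j,\qquad C_{\pm n}C_{\pm n}^*=\sum_{\lambda_j\in\Delta_n}\alpha_j,\qquad n\in\mathbb N.
\end{equation}
Thus $(A_2)$ says that $r_n=r$ for large $n$ and $\sum_{n\ge1}(r_n-r)=0$. The equality $r_0=r$ says that $\lambda_0=0$ and $\alpha_0>0$.

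\begin{remark}\label{re.exp}
If $\lambda_0=0$, the system $(e_{\omega_k}c_k)$ is complete in $L_2$ if and only if both $(A_3)$ and $(A_4)$ hold. Indeed, in the variable $t=2x-1\in(-1,1)$ its span is that of the even functions $d\cos\lambda_jt$ and the odd functions $d\sin\lambda_jt$, where $d\in\Ran\alpha_j$.
\end{remark}

\subsection{The operator $\sA$ and the Weyl--Titchmarsh function}

Fix $\tau\in\Re\bL_2$. The substitution $u=\rme^{\rmi\lambda x}(z+\rmi y)$, $v=\rme^{\rmi\lambda x}(z-\rmi y)$ turns~\eqref{dirac} into the case $f=\lambda u$ of the system
\begin{equation}\label{sys}
 u'=2\rmi f-\tau v,\qquad v'=-\tau u.
\end{equation}
It takes $(\varphi,\psi)$ to the solution $(u,v)=(P,Q)$ with $P(0,\lambda)=Q(0,\lambda)=I$, and
\[
 P(x,\lambda)-Q(x,\lambda)=2\rmi\rme^{\rmi\lambda x}\varphi(x,\lambda).
\]
For two triples satisfying~\eqref{sys}, differentiation gives the Green formula
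\begin{equation}\label{green}
 \bigl[\tilde u^*u-\tilde v^*v\bigr]_0^x=2\rmi\int_0^x(\tilde u^*f-\tilde f^*u)\,\rmd t.
\end{equation}
If $\varphi(x,\lambda)c=0$, this formula with $\tilde u=u=Pc$ yields $\Im\lambda\int_0^x|Pc|^2\,\rmd t=0$. Hence
\begin{equation}\label{inv}
 \det\varphi(x,\lambda)\ne0,\qquad 0<x\le1,\quad\lambda\notin\mathbb R.
\end{equation}

Define an operator $\sA$ in $L_2$ by declaring that $\sA u=f$ if~\eqref{sys} holds with $u,v\in W_2^1$ such that $u(0)=v(0)$ and $u(1)=v(1)$. This is unambiguous, since $v(x)=u(0)-\int_0^x\tau u\,\rmd t$. The eigenfunctions of $\sA$ with eigenvalue $\omega$ are the functions $P(\cdot,\omega)c$ with $c\ne0$ and $\varphi(1,\omega)c=0$.

\begin{lemma}\label{le.A}
The space $L_2$ has an orthonormal basis of eigenfunctions $p_k=P(\cdot,\omega_k)c_k$ of $\sA$, with $|\omega_k|\to\infty$. For every such basis, $(\omega_k,c_k)$ is a splitting of $\fa_\tau$, and $r_0=r$.
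\end{lemma}

\begin{proof}
By~\eqref{green}, $\sA$ is symmetric. Let $\lambda\notin\mathbb R$ and $w\in L_2$. Solve~\eqref{sys} with $f=\lambda u+w$ and zero initial values. By~\eqref{inv}, adding a suitable $(Pc,Qc)$ makes $u(1)=v(1)$. So $\sA-\lambda\cI$ is onto, and $\sA$ is self-adjoint by (F1). Its resolvent maps into $W_2^1$ and is therefore compact. This gives the basis.

For $\lambda\notin\mathbb R$, the pair
\[
 y=\psi(\cdot,\lambda,-\tau)+\varphi(\cdot,\lambda,\tau)m_\tau(\lambda),\qquad
 z=-\varphi(\cdot,\lambda,-\tau)+\psi(\cdot,\lambda,\tau)m_\tau(\lambda)
\]
is the unique solution of~\eqref{dirac} with $y(0)=I$ and $y(1)=0$, and it has $z(0)=m_\tau(\lambda)$. The corresponding pair $(u_\lambda,v_\lambda)$ satisfies
\[
 u_\lambda(0)=m_\tau(\lambda)+\rmi I,\qquad v_\lambda(0)=m_\tau(\lambda)-\rmi I,\qquad u_\lambda(1)=v_\lambda(1).
\]
Formula~\eqref{green} with $u=u_\lambda$ and $\tilde u=p_k$ gives $\langle p_k,u_\lambda\rangle=c_k^*/(\omega_k-\lambda)$. Taking $\tilde u=u_{\rmi}$ instead and using the Parseval identity, we get
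\[
 m_\tau(\lambda)-m_\tau(\rmi)^*=(\lambda+\rmi)\langle u_{\rmi},u_\lambda\rangle
 =\sum_k\frac{\lambda+\rmi}{\omega_k+\rmi}\,\frac{c_kc_k^*}{\omega_k-\lambda}.
\]
The case $\lambda=\rmi$ shows that $\sum_k|c_k|^2/(1+\omega_k^2)<\infty$, so the series converges locally uniformly off the points $\omega_k$. Hence the residue of $m_\tau$ at $\omega$ is $-\sum_{\omega_k=\omega}c_kc_k^*$. As $m_\tau$ is odd, its residues at $\pm\lambda_j(\tau)$ coincide. The $c_k$ with a common $\omega_k$ are independent because the $p_k$ are. So we have a splitting. Finally, $r_0=r$ because $\varphi(1,0)=0$.
\end{proof}

\subsection{The transformation operator}

Let $\chi_x$ be multiplication by the indicator of $(0,x)$. Let $(J_xf)(t):=f(x-t)$ for $t<x$ and $(J_xf)(t):=0$ for $t>x$. Then $J_x=J_x^*$, $J_x^2=\chi_x$, and $J_x$ is strongly continuous in $x$. A continuous map $[0,1]\ni x\mapsto g_x\in\bL_2$ with $g_x=\chi_xg_x$ defines an operator
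\begin{equation}\label{V}
 (\sV f)(x):=f(x)+\langle J_xg_x,f\rangle=f(x)+\int_0^xg_x(x-t)^*f(t)\,\rmd t.
\end{equation}
It belongs to the group $\mathfrak T$ of triangular operators described in (F2). We call $g$ a \emph{kernel of} $\tau$ if
\begin{equation}\label{kernel}
 g_x=-\sV^*\chi_x\tau,\qquad x\in[0,1].
\end{equation}

\begin{lemma}\label{le.V}
Every $\tau\in\Re\bL_2$ has a kernel. For any kernel $g$ of $\tau$ and $h_x:=J_xg_x-g_x$,
\begin{equation}\label{repr}
 P(\cdot,\lambda)=\sV e_\lambda,\qquad
 2\rmi\rme^{\rmi\lambda x}\varphi(x,\lambda)=(\rme^{2\rmi\lambda x}-1)I+\langle h_x,e_\lambda\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Written out, \eqref{kernel} is the linear Volterra equation
\[
 g_x=-\chi_x\tau-\int_0^x(J_sg_s)\,\tau(s)\,\rmd s
\]
in $C([0,1],\bL_2)$. The $n$th term of its Neumann series is supported in $[0,x]$ and has norm at most $\|\tau\|_{\bL_2}\|\tau\|_{\bL_1}^n/n!$. So a kernel exists.

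Given a kernel, put $u(\cdot,\lambda):=\sV e_\lambda$ and $v(x,\lambda):=I+\langle g_x,e_\lambda\rangle$. By~\eqref{kernel}, $v=I-\int_0^x\tau u\,\rmd t$. By~\eqref{V}, $u(x,\lambda)=\rme^{2\rmi\lambda x}v(x,-\lambda)$. Differentiating the last relation gives $u'=2\rmi\lambda u-\tau v$. Thus $(u,v)=(P,Q)$, and~\eqref{repr} follows.
\end{proof}

\subsection{Necessity in Theorems~\ref{th.A} and~\ref{th.B}}

\begin{theorem}\label{th.nec}
For every $\tau\in\Re\bL_2$, the sequence $\fa_\tau$ satisfies $(A_1)$--$(A_4)$.
\end{theorem}

\begin{proof}
Take the orthonormal basis $p_k=\sV e_{\omega_k}c_k$ given by Lemmas~\ref{le.A} and~\ref{le.V}. Since $\sV$ is invertible, the system $(e_{\omega_k}c_k)$ is complete, and Remark~\ref{re.exp} gives $(A_3)$ and $(A_4)$. Below, $(\varepsilon_n)$ stands for a sequence in $\ell_2(\mathbb Z)$ that may change from line to line. Each $K_n$ is finite, so only large $|n|$ matter in the estimates.

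By the Plancherel theorem, $F(\lambda):=\langle h_1,e_\lambda\rangle$ and $F'(\lambda)$ are square integrable on $\mathbb R$. The Sobolev inequality on $\Delta_n$ then gives $\sup_{\Delta_n}\|F\|\le\varepsilon_n$. From $\varphi(1,\omega_k)c_k=0$ and~\eqref{repr} we get $2|\sin\omega_k|\le\|F(\omega_k)\|$, whence
\begin{equation}\label{omega}
 |\omega_k-\pi n|\le\varepsilon_n,\qquad k\in K_n.
\end{equation}
Next, $|c_k|=\|\sV^{-1}p_k\|\le\|\sV^{-1}\|$. Also $\|(\sV-\cI)e_{\pi n}\|\le\varepsilon_n$, because $\sV-\cI$ is a Hilbert--Schmidt operator. Therefore
\begin{equation}\label{close}
 \|p_k-e_{\pi n}c_k\|\le\|\sV(e_{\omega_k}-e_{\pi n})c_k\|+\|(\sV-\cI)e_{\pi n}c_k\|\le\varepsilon_n,\qquad k\in K_n.
\end{equation}
Since the $p_k$ are orthonormal, it follows that
\begin{equation}\label{gram}
 |c_k^*c_l-\delta_{kl}|\le\varepsilon_n,\qquad k,l\in K_n.
\end{equation}
Any $r+1$ vectors in $\mathbb C^r$ have a singular Gram matrix, so~\eqref{gram} forces $r_n\le r$ for large $|n|$. In particular, $r_n$ and $\|C_n\|$ are bounded.

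By~\eqref{close}, Lemma~\ref{le.ind} now applies to the unitary operator $(a_k)\mapsto\sum_ka_kp_k$. It shows that $r_n=r$ for large $|n|$ and that $\sum_{n\in\mathbb Z}(r_n-r)=0$. As $r_0=r$ and $r_{-n}=r_n$, this is $(A_2)$. For large $|n|$ the matrix $C_n$ is thus square, and~\eqref{gram} gives
\[
 \|C_nC_n^*-I\|=\|C_n^*C_n-I\|\le\varepsilon_n.
\]
Together with~\eqref{blocks}, \eqref{omega}, and the bound on $r_n$, this proves $(A_1)$.
\end{proof}

\section{The Krein accelerant}\label{s.krein}

For $H\in L_2((-1,1),M_r)$ with $H(x)=H(-x)=H(x)^*$, put
\[
 (\sH f)(x):=\int_0^1H(x-t)f(t)\,\rmd t,\qquad \sW:=\cI+\sH,\qquad \sW_x:=\cI+\chi_x\sH\chi_x.
\]
Such an $H$ is called an \emph{accelerant} if $\sW$ is positive and boundedly invertible.

\subsection{From an accelerant to a potential}

\begin{lemma}\label{le.krein}
Let $H$ be an accelerant, let $g_x:=-\sW_x^{-1}\chi_xH$, and define $\sV$ by~\eqref{V}. Then $R(x,t)=g_x(x-t)^*$ is the unique solution of~\eqref{krein}, and $\sV\sW\sV^*=\cI$. The function $\tau=\sV H$ of~\eqref{tau} belongs to $\Re\bL_2$, and $g$ is a kernel of $\tau$. Moreover, $h_x=J_xg_x-g_x$ satisfies
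\begin{equation}\label{h}
 \sW_xh_x=(\chi_x-J_x)H.
\end{equation}
\end{lemma}

\begin{proof}
The operators $\sW_x=\chi_x\sW\chi_x+\cI-\chi_x$ are positive and invertible. They are norm continuous in $x$, since $\sH$ is a Hilbert--Schmidt operator. They commute with $\chi_x$ and, as $H$ is even, with $J_x$. Hence $g_x=\chi_xg_x$ is continuous in $x$, and its definition is equivalent to $\sW_xJ_xg_x=-J_xH$. This gives~\eqref{h} and, on taking adjoint matrices, is exactly equation~\eqref{krein}. The matrix
\[
 \tau(x)=H(x)-\langle J_x\sW_x^{-1}H,H\rangle
\]
is Hermitian because the operator $J_x\sW_x^{-1}$ is self-adjoint.

Equation~\eqref{krein} says that the Hilbert--Schmidt operator $\sV\sW-\cI$ is upper triangular. So is $\sV^*-\cI$, and hence so is $\sV\sW\sV^*-\cI$. Being self-adjoint, the last operator is zero. Thus $\sW\sV^*=\sV^{-1}\in\mathfrak T$. Since $\sV^*\chi_x\tau$ is supported in $[0,x]$,
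\[
 \sW_x\sV^*\chi_x\tau=\chi_x\sW\sV^*\chi_x\tau=\chi_x\sV^{-1}\chi_x\tau=\chi_x\sV^{-1}\tau=\chi_xH.
\]
Therefore $g_x=-\sV^*\chi_x\tau$, which is~\eqref{kernel}.
\end{proof}

\subsection{From spectral data to $H$}

Let $\fa$ satisfy $(A_1)$. Take a splitting and put $\tilde\omega_k:=\omega_k-\pi n$ for $k\in K_n$. By~\eqref{blocks}, the numbers $r_n$, $\|C_n\|$, and $|c_k|$ are bounded, and
\begin{equation}\label{l2}
 \sum_{k\in K}\tilde\omega_k^2<\infty,\qquad\sum_{n\in\mathbb Z}\|C_nC_n^*-I\|^2<\infty.
\end{equation}
Hence Lemma~\ref{le.ind}, with the bases $(\rme^{2\pi\rmi nx})_{n\in\mathbb Z}$, $(\cos\pi nx)_{n\ge0}$, and $(\sin\pi nx)_{n\ge1}$, applies to the operators
\begin{equation}\label{ECS}
 \sE a:=\sum_{k\in K}a_ke_{\omega_k}c_k,\qquad
 \sC a:=\sum_{\omega_k\ge0}a_kc_k\cos\omega_kx,\qquad
 \sS a:=\sum_{\omega_k>0}a_kc_k\sin\omega_kx.
\end{equation}
In particular, they are bounded from the respective spaces $\ell_2$ to $L_2$.

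\begin{lemma}\label{le.H}
Under $(A_1)$, the limit~\eqref{H} exists in $L_2((-1,1),M_r)$. It is even and Hermitian, and $\sW=\sE\sE^*$ for every splitting of $\fa$.
\end{lemma}

\begin{proof}
The expressions under the limit in~\eqref{H} are even and Hermitian. They are the sums over $|n|\le N$ of the series
\begin{equation}\label{Hseries}
 H(x)=\sum_{n\in\mathbb Z}\Bigl(\sum_{k\in K_n}\rme^{2\rmi\omega_kx}c_kc_k^*-\rme^{2\pi\rmi nx}I\Bigr).
\end{equation}
Uniformly in $|x|<1$, its $n$th term equals
\[
 \rme^{2\pi\rmi nx}(C_nC_n^*-I)+2\rmi x\,\rme^{2\pi\rmi nx}\sum_{k\in K_n}\tilde\omega_kc_kc_k^*+O\Bigl(\sum_{k\in K_n}\tilde\omega_k^2\Bigr).
\]
By~\eqref{l2}, the first two parts give Fourier series with square summable coefficients, the second multiplied by $x$. The third gives a uniformly convergent series. So the limit exists. Convolving~\eqref{Hseries} with $f\in L_2$, we get $\sH f=\sum_ke_{\omega_k}c_kc_k^*\langle e_{\omega_k},f\rangle-f=\sE\sE^*f-f$.
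\end{proof}

\section{The inverse spectral problem}\label{s.inverse}

\subsection{Sufficiency in Theorems~\ref{th.A} and~\ref{th.B}}

Both sufficiency statements will follow from the next theorem.

\begin{theorem}\label{th.suf}
Let $\fa$ satisfy $(A_1)$--$(A_3)$. Then the function $H$ of~\eqref{H} is an accelerant, and $\fa=\fa_\tau$ for the function $\tau$ of~\eqref{tau}.
\end{theorem}

We first translate the hypotheses into a property of $\sE$.

\begin{lemma}\label{le.E}
Let $\fa$ satisfy $(A_1)$ and $(A_2)$. Then $(A_3)$ holds if and only if $r_0=r$ and $(A_4)$ holds. In that case $\sE$ is boundedly invertible.
\end{lemma}

\begin{proof}
By Lemma~\ref{le.ind} and $(A_2)$, the operators~\eqref{ECS} are Fredholm, with
\[
 \ind\sE=\ind\sC=r_0-r\le0,\qquad\ind\sS=0.
\]
Their ranges are closed, so each is onto exactly when the corresponding system is complete.

Assume $(A_3)$. Then $\sC$ is onto, so $r_0=r$ and $\sC$ is injective. If $\sS a=0$, integration shows that $\sum_{\omega_k>0}a_k\omega_k^{-1}c_k\cos\omega_kx$ is a constant vector. This vector is a combination of the $r$ vectors $c_k$ with $\omega_k=0$, so injectivity of $\sC$ gives $a=0$. Thus $\sS$ is injective, hence onto, and $(A_4)$ holds.

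Conversely, assume $r_0=r$ and $(A_4)$. Let $f$ be orthogonal to the system in $(A_3)$, which now contains all constants. The primitive $\int_0^xf\,\rmd t$ vanishes at both endpoints. Integration by parts shows that it is orthogonal to the system in $(A_4)$. Hence $f=0$.

When these conditions hold, $\sE$ has index zero and is onto by Remark~\ref{re.exp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.suf}]
By Lemmas~\ref{le.H} and~\ref{le.E}, $\sW=\sE\sE^*$ with $\sE$ invertible, so $H$ is an accelerant. Take $\tau$, $\sV$, and $h_x$ from Lemma~\ref{le.krein}. The operator $\sV\sE$ is invertible and $(\sV\sE)(\sV\sE)^*=\sV\sW\sV^*=\cI$, so it is unitary. By~\eqref{repr}, this means that the functions $P(\cdot,\omega_k)c_k$ form an orthonormal basis of $L_2$. In view of Lemma~\ref{le.A}, it remains to show that they are eigenfunctions of $\sA$, that is, that $\varphi(1,\omega_k)c_k=0$.

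Put $x=1$ in~\eqref{h}. Since $H$ is even and the terms $\rme^{2\pi\rmi nx}I$ in~\eqref{Hseries} have period $1$,
\[
 (\sE\sE^*h_1)(t)=H(t)-H(t-1)=\sum_k\rme^{2\rmi\omega_kt}c_k\,(1-\rme^{-2\rmi\omega_k})c_k^*.
\]
The rows $(1-\rme^{-2\rmi\omega_k})c_k^*$ are square summable by~\eqref{l2}. As $\sE$ is injective, they coincide with the rows $c_k^*\langle e_{\omega_k},h_1\rangle$ of $\sE^*h_1$. Taking adjoints, we obtain
\[
 \bigl[(\rme^{2\rmi\omega_k}-1)I+\langle h_1,e_{\omega_k}\rangle\bigr]c_k=0.
\]
By~\eqref{repr}, this is the equality $\varphi(1,\omega_k)c_k=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th.A} and~\ref{th.B}]
Theorem~\ref{th.nec} gives necessity in both, and Theorem~\ref{th.suf} gives sufficiency in Theorem~\ref{th.A}. Let $\fb$ satisfy $(A_1)$, $(A_2)$, and $(A_4)$, and let $\fa$ be $\fb$ preceded by $(0,I)$. Then $\fa$ satisfies $(A_3)$ by Lemma~\ref{le.E}. So $\fa=\fa_\tau$ by Theorem~\ref{th.suf}, and $\fb=\fb_q$ for $q=b(\tau)$.
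\end{proof}

\subsection{Proof of Proposition~\ref{pr.AB} and Theorems~\ref{th.uniq} and~\ref{th.rec}}\label{ss.uniq}

Proposition~\ref{pr.AB} is the combination of Theorems~\ref{th.A} and~\ref{th.B} with Lemma~\ref{le.E}.

We next check that $\fb_q$ is well defined. Let $b(\tau_1)=b(\tau_2)$. Then $\gamma:=\tau_2-\tau_1$ satisfies $\gamma'=-\gamma\tau_1-\tau_2\gamma\in\bL_1$ and is absolutely continuous. Substitution shows that, for $\lambda\ne0$, the map $(y,z)\mapsto(y,z-\gamma y/\lambda)$ takes solutions of~\eqref{dirac} for $\tau_1$ to solutions for $\tau_2$. Thus $\varphi$ is unchanged and $m_{\tau_2}(\lambda)=m_{\tau_1}(\lambda)-\gamma(0)/\lambda$. So only $\alpha_0$ can change.

\begin{proof}[Proof of Theorems~\ref{th.uniq} and~\ref{th.rec}]
Let $\fa_{\tau_1}=\fa_{\tau_2}$, and let $\sV_1,\sV_2\in\mathfrak T$ be given by Lemma~\ref{le.V}. For the splittings of Lemma~\ref{le.A}, the operators $\sV_s\sE_s$, $s=1,2$, are unitary. By Lemma~\ref{le.H}, $\sV_s\sW\sV_s^*=\cI$ with the same $\sW$. Hence $\mathscr U:=\sV_1\sV_2^{-1}\in\mathfrak T$ is unitary. Then $\mathscr U^*=\mathscr U^{-1}\in\mathfrak T$, so $\mathscr U-\cI$ is both lower and upper triangular, and $\sV_1=\sV_2$. Thus $\tau_1$ and $\tau_2$ have the same $P(\cdot,0)$. This is a fundamental matrix of $u'=-\tau_su$, so $\tau_1=\tau_2$. Theorem~\ref{th.rec} now follows from Theorems~\ref{th.nec} and~\ref{th.suf}, Lemmas~\ref{le.krein} and~\ref{le.H}, and Proposition~\ref{pr.AB}.

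Finally, let $\fb_{q_1}=\fb_{q_2}$, where $q_s=b(\tau_s)$. By Theorem~\ref{th.rec}, $\tau_1$ and $\tau_2$ come from accelerants that differ by a constant matrix. Since $J_xh_x=-h_x$, we have $\int_0^xh_x\,\rmd t=0$. Hence adding a constant to $H$ changes neither side of~\eqref{h}, and the two accelerants have the same $h_x$. By~\eqref{repr}, $\tau_1$ and $\tau_2$ have the same $\varphi$. System~\eqref{dirac} gives $\varphi''=(q_s-\lambda^2I)\varphi$ in the sense of distributions, so $(q_1-q_2)\varphi(\cdot,\rmi)=0$. By~\eqref{inv}, $\varphi(\cdot,\rmi)^{-1}$ is locally of class $W_2^1$ on $(0,1)$. Multiplying by it, we get $q_1=q_2$.
\end{proof}

\appendix
\section{Standard facts and a lemma about the index}

\begin{itemize}
\item[(F1)] A symmetric operator $\sA$ such that both $\sA\pm\rmi\cI$ are onto is self-adjoint. If its resolvent is compact, it has an orthonormal basis of eigenvectors, and its eigenvalues tend to infinity in modulus~\cite[Ch.~V]{Ka}. Density of the domain is automatic: if $w=(\sA-\rmi\cI)u$ is orthogonal to the domain, then $\|u\|^2=-\Im\langle u,w\rangle=0$.
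\item[(F2)] Call a Hilbert--Schmidt operator in $L_2$ \emph{lower} (\emph{upper}) \emph{triangular} if its integral kernel vanishes for $t>x$ (for $t<x$). Each of these classes is an algebra. The operators $\sV$ with $\sV-\cI$ lower triangular form a group $\mathfrak T$, the inverse being given by the Neumann series~\cite[Ch.~I]{Tr}. They satisfy $\chi_x\sV=\chi_x\sV\chi_x$.
\item[(F3)] A compact perturbation preserves the Fredholm property and the index $\ind=\dim\ker-\operatorname{codim}\Ran$~\cite[Ch.~IV]{Ka}.
\end{itemize}

\begin{lemma}\label{le.ind}
Let $(\phi_n)$ be an orthogonal basis of $L_2((0,1),\mathbb C)$ whose norms are bounded and bounded away from zero. Let $C_n$ be uniformly bounded $r\times r_n$ matrices with columns $c_k$, $k\in K_n$, where $0\le r_n<\infty$. Suppose that $f_k\in L_2$ satisfy
\[
 \sum_n\sum_{k\in K_n}\|f_k-\phi_nc_k\|^2<\infty.
\]
Then $\mathscr F\colon(a_k)\mapsto\sum_ka_kf_k$ is bounded from $\ell_2$ to $L_2$, and the following hold.
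\begin{enumerate}
\item[\rm(i)] If $\mathscr F$ is Fredholm, then $r_n=r$ for all but finitely many $n$, and $\ind\mathscr F=\sum_n(r_n-r)$.
\item[\rm(ii)] If $r_n=r$ for all but finitely many $n$ and $C_nC_n^*\to I$, then $\mathscr F$ is Fredholm.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $L_2$ with $\bigoplus_n\mathbb C^r$ by expanding in $(\phi_n)$. Then $\mathscr F$ differs from $\mathscr D:=\bigoplus_nC_n$ by a Hilbert--Schmidt operator, so by (F3) it suffices to consider $\mathscr D$. The kernels of $\mathscr D$ and $\mathscr D^*$ are the orthogonal sums of the kernels of the $C_n$ and the $C_n^*$. If both are finite-dimensional, all but finitely many $C_n$ are invertible. Since $\ind C_n=r_n-r$, this gives (i). Under the hypotheses of (ii), all but finitely many blocks have uniformly bounded inverses, so $\mathscr D$ is Fredholm.
\end{proof}

\begin{thebibliography}{99}

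\bibitem{AGKLS} Alpay D, Gohberg I, Kaashoek M A, Lerer L and Sakhnovich A L 2009 Krein systems and canonical systems on a finite interval: accelerants with a jump discontinuity at the origin and continuous potentials (arXiv:0912.4444)

\bibitem{B0} Bondarenko N P 2012 Necessary and sufficient conditions for the solvability of the inverse problem for the matrix Sturm--Liouville operator \emph{Funct. Anal. Appl.} \textbf{46} 53--57

\bibitem{B1} Bondarenko N P 2021 Direct and inverse problems for the matrix Sturm--Liouville operator with general self-adjoint boundary conditions \emph{Math. Notes} \textbf{109} 358--378 (arXiv:2006.06533)

\bibitem{B2} Bondarenko N P 2021 Inverse problem solution and spectral data characterization for the matrix Sturm--Liouville operator with singular potential \emph{Anal. Math. Phys.} \textbf{11} 145 (arXiv:2007.07299)

\bibitem{CK} Chelkak D and Korotyaev E 2009 Weyl--Titchmarsh functions of vector-valued Sturm--Liouville operators on the unit interval \emph{J. Funct. Anal.} \textbf{257} 1546--1588 (arXiv:0808.2547)

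\bibitem{De} Denisov S A 2006 Continuous analogs of polynomials orthogonal on the unit circle and Krein systems \emph{Int. Math. Res. Surv.} 54517 (arXiv:0908.4049)

\bibitem{GK} Gohberg I C and Krein M G 1970 \emph{Theory and Applications of Volterra Operators in Hilbert Space} (Providence, RI: American Mathematical Society)

\bibitem{HM} Hryniv R O and Mykytyuk Ya V 2003 Inverse spectral problems for Sturm--Liouville operators with singular potentials \emph{Inverse Problems} \textbf{19} 665--684 (arXiv:math/0211247)

\bibitem{Ka} Kato T 1976 \emph{Perturbation Theory for Linear Operators} 2nd edn (Berlin: Springer)

\bibitem{Kr} Krein M G 1955 Continuous analogues of propositions on polynomials orthogonal on the unit circle \emph{Dokl. Akad. Nauk SSSR} \textbf{105} 637--640

\bibitem{Mar} Marchenko V A 1986 \emph{Sturm--Liouville Operators and Applications} (Basel: Birkh\"auser)

\bibitem{MP} Mykytyuk Ya V and Puyda D V 2012 Inverse spectral problems for Dirac operators on a finite interval \emph{J. Math. Anal. Appl.} \textbf{386} 177--194 (arXiv:1101.2302)

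\bibitem{MT} Mykytyuk Ya V and Trush N S 2010 Inverse spectral problems for Sturm--Liouville operators with matrix-valued potentials \emph{Inverse Problems} \textbf{26} 015009 (arXiv:0907.5217)

\bibitem{Pu} Puyda D V 2012 Inverse spectral problems for Dirac operators with summable matrix-valued potentials \emph{Integral Equations Operator Theory} \textbf{74} 417--450 (arXiv:1205.2250)

\bibitem{Tr} Tricomi F G 1957 \emph{Integral Equations} (New York: Interscience)

\end{thebibliography}

\end{document}
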